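\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Qsym}{\mathit{QSym}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title{Infinite permutation groups have a Chevalley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasisymmetric functions are the invariants of an infinite permutation group. We determine which oligomorphic groups have an invariant theory of the same kind. One cohomological condition, valid for all amenable groups, is equivalent to the series with finite orbit forming a polynomial ring, and also to the invariants in $n$ variables being free over the symmetric polynomials. This extends the theorems of Malvenuto--Reutenauer and Garsia--Wallach, and the existence of a stable basis, to all such groups. We also prove Cameron's 1981 conjecture that the sum of the points is prime in the orbit algebra of any permutation group without finite orbits.
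\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The ring $\Qsym$ of quasisymmetric functions \cite{Ges} has many of the properties expected from the invariants of a reflection group. Malvenuto and Reutenauer \cite{MR} showed that it is a polynomial ring and a free module over the ring $\Sym$ of symmetric functions. Garsia and Wallach \cite{GW} showed that its truncation $\Qsym_n$ to $n$ variables is free of rank $n!$ over $\Sym_n$. Lauve and Mason \cite{LM} then confirmed a basis proposed by Bergeron and Reutenauer, which is stable as $n$ grows and valid over $\bZ$.

No finite group accounts for these facts, but an infinite one is close at hand. If the variables are indexed by the rational numbers, then $\Qsym$ consists of the series fixed by the group $\Aut(\bQ,<)$ of increasing bijections. We ask which oligomorphic groups have an invariant theory of this kind, and we answer with a necessary and sufficient condition (Theorem \ref{thm:main}). The same methods prove a conjecture of Cameron (Theorem \ref{thm:cameron}) and settle his question about two-graphs (Corollary \ref{cor:twographs}).

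\subsection{Motivating context}
For a finite group $W$ of linear transformations of a rational vector space $V$, the theorem of Chevalley, Shephard and Todd \cite{Che,ST} gives the equivalence of three conditions:
\begin{enumerate}[label={\small(S\arabic*)}, ref={S\arabic*}]
\item\label{S1} the invariants $\bQ[V]^W$ form a polynomial ring;
\item\label{S2} $\bQ[V]$ is free as a module over $\bQ[V]^W$;
\item\label{S3} $W$ is generated by reflections.
\end{enumerate}
A fourth statement holds for every group $W$ of permutations of $n$ variables, by the theorem of Hochster and Eagon \cite{HE}:
\begin{enumerate}[resume*]
\item\label{S4} $\bQ[x_1,\dotsc,x_n]^W$ is free over $\Sym_n$, of rank $n!/|W|$.
\end{enumerate}

\subsection{Oligomorphic context}
A group $G$ of permutations of an infinite set $\Omega$ is \emph{oligomorphic} if it has finitely many orbits on $\Omega^n$ for every $n$. A subgroup is \emph{open} if it contains the pointwise stabilizer of a finite set. An \emph{alphabet} for $G$ is a nonempty finite disjoint union $X$ of infinite coset spaces $G/U$ with $U$ open. For instance, $\Omega$ is an alphabet if it contains no finite orbit.

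Let $\Lambda(X)$ be the ring of power series of bounded degree in variables $x_a$, $a\in X$. Let $\Lambda_n(X)$ be the quotient in which all monomials involving more than $n$ distinct variables are discarded. Finally, let $\Lambda(X)^\circ$ be the subring of series whose $G$-orbit is finite. It equals $\Lambda(X)^G$ when $G$ is \emph{connected}, meaning that $G$ has no proper open subgroup of finite index. The counterparts of \eqref{S1}, \eqref{S2} and \eqref{S4} are the following, each required for all alphabets $X$, all open subgroups $U$ and all $n$:
\begin{enumerate}[label={\small(Q\arabic*)}, ref={Q\arabic*}]
\item\label{Q1} $\Lambda(X)^\circ$ is a polynomial ring;
\item\label{Q2} $\Lambda(X)$ is a free module over $\Lambda(X)^\circ$;
\item\label{Q3} $\Lambda(X)^U$ is a free module over $\Sym$;
\item\label{Q4} $\Lambda_n(X)^U$ is a free module over $\Sym_n$.
\end{enumerate}
The results of \cite{MR} and \cite{GW} are the instances of \eqref{Q1}, \eqref{Q3} and \eqref{Q4} with $G=U=\Aut(\bQ,<)$ and $X=\bQ$.

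We prove that the four statements are equivalent, and that they hold exactly when $G$ is \emph{acyclic}: every $U$-invariant cocycle on the simplex with vertex set $X$ has a $U$-invariant primitive. All amenable oligomorphic groups are acyclic. For an acyclic group, the modules in \eqref{Q4} have a stable basis of orbit sums, and a reflection condition like \eqref{S3} decides whether $\Lambda(X)^G$ is a polynomial ring. The group of a dense cyclic order is not acyclic, and the Garsia--Wallach theorem fails for cyclic quasisymmetric polynomials.

\subsection{Cameron context}
Keeping only the squarefree monomials gives a ring $A(X)$. For any permutation group $G$ on $\Omega$, the ring $A(\Omega)^G$ is Cameron's \emph{orbit algebra} \cite{Cam81}, whose Hilbert series counts the orbits of $G$ on finite subsets. Put $e=\sum_a x_a$. Assuming that $G$ has no finite orbit, Cameron \cite{Cam81,Cam97} made two conjectures and posed a problem:
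\begin{enumerate}[label={\small(C\arabic*)}, ref={C\arabic*}]
\item\label{C1} the orbit algebra is an integral domain;
\item\label{C2} more strongly, $e$ is a prime element of it;
\item\label{C3} decide when it is a polynomial ring, a test case being the automorphism group of the generic two-graph.
\end{enumerate}
Pouzet \cite{Pou} proved \eqref{C1}. To our knowledge \eqref{C2} and the test case in \eqref{C3} have remained open. Cameron \cite{Cam97} obtained polynomial rings when finite structures have a good notion of connected component, and he realized shuffle algebras by wreath products with $\Aut(\bQ,<)$. Falque and Thi\'ery \cite{FT} classified the groups whose orbit counts grow polynomially, and identified their orbit algebras with invariant rings of finite groups. Pouzet and Thi\'ery \cite{PT} placed $\Qsym_n$ in this circle of ideas and asked which rings of its type are Cohen--Macaulay.

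We prove \eqref{C2} in general, along with normality and a unique factorization theorem. We solve \eqref{C3} for all acyclic groups, with no restriction on growth.

Two of our tools are borrowed. Erman, Sam and Snowden \cite{ESS}, building on the notion of strength of Ananyan and Hochster \cite{AH}, proved that $\Lambda(X)$ and ultraproducts of polynomial rings are polynomial rings. Section \ref{sec:series} adapts their arguments so as to allow nilpotent variables. The idea of relating cohomology to regular sequences of invariants comes from modular invariant theory \cite{ES,Kem}.

Section \ref{sec:groups} fixes notation and introduces acyclic groups. Section \ref{sec:series} studies rings of series with no group present. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:cor} treats stable bases, reflections, Cameron's conjecture, two examples and integrality.

\section{Invariants of oligomorphic groups}\label{sec:groups}

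All algebras are graded, with the ground field in degree zero. By a \emph{polynomial ring} we mean an algebra freely generated by a possibly infinite set of homogeneous elements. We use two standard facts. In a polynomial ring $P$, every homogeneous lift of a basis of $P_+/P_+^2$ is a free generating set. A nonnegatively graded module over $K[t_1,\dotsc,t_r]$ is free if and only if its first Koszul homology vanishes, and then $t_1,\dotsc,t_r$ is a regular sequence on it.

\subsection{Series and their orbits}
Let $X$ be a set and $K$ a field. The degree $d$ part of $\Lambda_K(X)$ consists of all formal $K$-linear combinations, possibly infinite, of monomials of degree $d$ in the $x_a$. The ring $A_K(X)$ is its quotient by the series in which no squarefree monomial occurs. \emph{The letter $R$ stands for either $\Lambda$ or $A$}, and in the second case ``monomial'' means squarefree monomial. We omit $K$ when $K=\bQ$, and $X$ when it is understood. Unless we say otherwise, $K$ has characteristic zero.

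For $Y\subseteq X$, write $g|_Y\in R_K(Y)$ for the result of setting the variables outside $Y$ to zero. For finite $F\subseteq X$ we have
\begin{equation}\label{eq:split}
 R_K(X)=R_K(F)\otimes R_K(X\setminus F).
\end{equation}
Let $D$ be the subalgebra generated by the variables; it consists of the finite sums. Let $N$ be the ideal generated by the variables. Then $g\in N$ if and only if $g|_{X\setminus F}=0$ for some finite $F$. A bar denotes reduction modulo $N$.

Now let $G$ be oligomorphic. A \emph{$G$-set} is a finite disjoint union of coset spaces $G/U$ with $U$ open. Each orbit is a quotient of an orbit on some $\Omega^n$, so products of $G$-sets are $G$-sets. Hence an open subgroup has finitely many orbits on every $G$-set. In particular it has finitely many double cosets, and lies in only finitely many subgroups. If $X$ is a $G$-set, so is the set of monomials of any given degree. We write $R^\circ$ for the ring of series with finite $G$-orbit.

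\begin{lemma}\label{lem:finite}
Let $X$ be a $G$-set.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $H$ be an open subgroup and $\ff$ a finite list of homogeneous elements of $R_K^H$. A finite-dimensional $H$-stable subspace $W$ of a graded component of $R_K/(\ff)$ is fixed pointwise by an open subgroup of finite index in $H$.
\item $R^\circ$ is finite-dimensional in each degree, and $R_K^\circ=K\otimes R^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The degree $d$ part of $R_K$ is the dual of the space $V_d$ of finite combinations of monomials. The map $(g_i)\mapsto\sum f_ig_i$ into degree $d$ is the transpose of a linear map $t$ defined on $V_d$. So the degree $d$ part of $R_K/(\ff)$ is the dual of $\ker t$. Finitely many elements of $\ker t$ separate the points of $W$, and the open subgroup of $H$ fixing them acts trivially on $W$. The kernel of the action on $W$ is therefore open and normal in $H$. Its cosets are double cosets, so it has finite index.

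(b) By (a), a series with finite orbit is fixed by an open normal subgroup $H$ of finite index. Its coefficients on an orbit $G/U$ of monomials form a function on $G/HU$. Only finitely many subgroups $HU$ occur, and each has finite index. Both claims follow.
\end{proof}

The \emph{length} of a monomial is the number of distinct variables in it. For open $U$, the ring $\Lambda_n(X)^U$ has as a basis the $U$-orbit sums of monomials of length at most $n$. We let $\Sym$ act through the elementary symmetric functions $e_i$ and the power sums $p_i$ of all the $x_a$. Since $e_i$ vanishes in $\Lambda_n(X)$ for $i>n$, this makes $\Lambda_n(X)^U$ a module over $\Sym_n=\bQ[e_1,\dotsc,e_n]$.

\subsection{Acyclic groups}
Let $C^k(X)$ be the space of alternating functions $X^k\to\bQ$, with $C^0(X)=\bQ$. Define $\delta\colon C^k(X)\to C^{k+1}(X)$ by
\[
 \delta c\,(a_1,\dotsc,a_{k+1})=\sum_{j=1}^{k+1}(-1)^{j-1}c(a_1,\dotsc,\widehat{a_j},\dotsc,a_{k+1}).
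\]
We call $G$ \emph{acyclic} if the complex $0\to C^0(X)^U\to C^1(X)^U\to\dotsb$ is exact for every alphabet $X$ and every open subgroup $U$. Its terms are finite-dimensional, so the condition is unchanged if $\bQ$ is replaced by a larger field.

For a function $g$ of $k$ arguments, let $\Alt g=\sum_\sigma\sgn(\sigma)\,g\circ\sigma$ be its antisymmetrization. If $g$ does not depend on its $j$th argument, and $b$ is the resulting function of $k-1$ arguments, then
\begin{equation}\label{eq:alt}
 \Alt g=(-1)^{j-1}\,\delta(\Alt b).
\end{equation}

A \emph{mean} on a $G$-set $X$ is a $G$-invariant linear functional $m$, defined on the real functions on $X$ with open stabilizer, such that $m(1)=1$. Positive means are the subject of first order amenability \cite{HKP}. Recall that $G$, with the topology of pointwise convergence, is \emph{amenable} if each of its continuous affine actions on a nonempty compact convex set has a fixed point.

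\begin{proposition}\label{prop:mean}
If every orbit of $G$ on tuples from $\Omega$ carries a mean, then $G$ is acyclic. This is the case when $G$ is amenable. If the means can be chosen multiplicative, then $G$ is also connected.
\end{proposition}

\begin{proof}
Means push forward along equivariant maps, so every nonempty $G$-set $X$ has one. For $c\in C^k(X)^U$, put
\[
 hc\,(a_1,\dotsc,a_{k-1})=m\bigl(a\mapsto c(a,a_1,\dotsc,a_{k-1})\bigr).
\]
Then $hc$ is alternating and $U$-invariant, and $\delta h+h\delta$ is the identity.

A function with open stabilizer takes finitely many values. So the positive functionals with $m(1)=1$ form a nonempty compact convex set, on which $G$ acts continuously. A fixed point is a mean. Finally, a multiplicative mean on a finite coset space is evaluation at a fixed point, so that coset space is a single point.
\end{proof}

For $\Aut(\bQ,<)$ we get a multiplicative mean by letting a tuple tend to $+\infty$. For the full symmetric group, the random graph or the generic poset, we take a tuple that is disjoint from and unrelated to a given finite set. So these groups are acyclic and connected.

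\section{The ring of all series}\label{sec:series}

In this section $X$ is any set. Call a graded subalgebra $T\subseteq R_K(X)$ \emph{admissible} if it contains the variables and has the following property: whenever $g\in T$ is expanded by \eqref{eq:split} as $\sum_\mu\mu\,g_\mu$, with $\mu$ running over the monomials of $R_K(F)$, all $g_\mu$ lie in $T$. The ring $R_K(X)$ itself is admissible. We keep the letter $N$ for $T\cap N$, which is the ideal of $T$ generated by the variables.

\subsection{A polynomial structure}
For $R=\Lambda$ the next result is due to Erman, Sam and Snowden \cite{ESS}. We follow their proof, but use homomorphisms in place of derivations.

\begin{proposition}\label{prop:structure}
Let $T$ be admissible, and let $\yy$ be a homogeneous lift of a basis of $T_+/(T_+^2+N)$. Then $T$ is the polynomial algebra $D[\yy]$ over $D$. In particular, $\overline T=T/N$ is a polynomial ring.
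\end{proposition}

\begin{proof}
The variables and $\yy$ generate $T$, by induction on degree. For finite $F\subseteq X$, define a homomorphism
\[
 \varphi_F\colon T\to R_K(F)\otimes\overline T,\qquad \sum_\mu\mu\,g_\mu\mapsto\sum_\mu\mu\otimes\overline{g_\mu}.
\]
The coefficient of $\mu=1$ is $\bar g$, and for homogeneous $g$ the other coefficients have smaller degree than $g$. We need one observation.
\begin{itemize}
\item[($*$)] Let $g$ be homogeneous of positive degree and $F_0$ finite. If $\varphi_F(g)=1\otimes\bar g$ for all $F$ disjoint from $F_0$, then $\bar g=0$.
\end{itemize}
Indeed, let $\mu$ be a monomial of degree $\deg g$ that avoids $F_0$, and let $F$ be its support. Then $g_\mu$ is the scalar coefficient of $\mu$ in $g$, and it vanishes.

Suppose that $\yy$ is algebraically dependent in $\overline T$. Take $d$ least such that its members of degree at most $d$ are dependent. Among these members we can find an independent set $E$, containing all those of degree less than $d$, and an element $y$ of degree $d$ such that $E\cup\{y\}$ is dependent. The image $S$ of $K[E]$ in $\overline T$ contains every element of degree less than $d$, and $\bar y\notin S$ by the choice of $\yy$.

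Give an indeterminate $t$ degree $d$. Choose a homogeneous $P(t)=\sum_{i=0}^n a_it^i$ of least total degree with $a_i\in K[E]$, $a_n\ne0$ and $P(y)\in N$. Then $n\ge1$, and $P(y)$ vanishes when the variables of some finite set $F_0$ are set to zero.

Let $F$ be disjoint from $F_0$, so that $\varphi_F(P(y))=0$. The map $\varphi_F$ sends $K[E]$ into $R_K(F)\otimes S$, and $\varphi_F(y)=\bar y+\eta$ with $\eta\in R_K(F)_+\otimes S$. Hence
\[
 \sum_i\varphi_F(a_i)(t+\eta)^i\ \in\ R_K(F)\otimes S[t]
\]
vanishes at $t=\bar y$. Its coefficient at a monomial $\mu\neq1$ is a relation for $\bar y$ of smaller degree than $P$, and so is zero. The displayed polynomial therefore equals $\sum_i\bar a_it^i$.

Comparing coefficients of $t^n$ gives $\varphi_F(a_n)=\bar a_n\ne0$. By ($*$), $a_n$ is a scalar, say $a_n=1$. Comparing coefficients of $t^{n-1}$ now shows that $g=ny+a_{n-1}$ satisfies $\varphi_F(g)=\bar g$. By ($*$) again $\bar g=0$, so $\bar y\in S$. This contradiction shows that $\yy$ is independent in $\overline T$.

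Finally, consider a finite sum $\sum_\mu\mu\,P_\mu(\yy)$ in which the polynomials $P_\mu$ are not all zero. Let $F$ contain the supports of the $\mu$, and choose $\mu$ of least degree with $P_\mu\ne0$. After applying $\varphi_F$, the coefficient of $\mu$ is $P_\mu(\bar\yy)\ne0$. So the sum is nonzero.
\end{proof}

\subsection{Regular sequences}
Let $\ff=(f_1,\dotsc,f_r)$ be homogeneous of positive degree. Call a finite set $F\subseteq X$ \emph{$d$-good} for $\ff$ if the first Koszul homology of $\ff|_F$ on $R_K(F)$ vanishes in degrees at most $d$. Call $\ff$ \emph{locally regular} if it has a $d$-good set for every $d$. This property is preserved by extending the field and by permuting $X$.

A set of homogeneous elements of $R(X)_+$ is \emph{strong} if, for every field $K\supseteq\bQ$, it is linearly independent over $K$ modulo $(R_K)_+^2+N$.

\begin{lemma}\label{lem:strong}
A finite strong list is locally regular.
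\end{lemma}

\begin{proof}
Choose an ultrafilter on the collection of finite subsets of $X$ that contains $\{F:a\in F\}$ for each $a\in X$. Let $K$ be the ultrapower of $\bQ$, let $X^*\supseteq X$ be the ultraproduct of the sets $F$, and let $T_d$ be the ultraproduct of the spaces $R(F)_d$. A monomial of degree $d$ on $X^*$ is the class of a family of monomials of degree $d$. So taking coefficients identifies $T=\bigoplus_dT_d$ with an admissible subalgebra of $R_K(X^*)$.

Let $f_i^*\in T$ be the class of the family $(f_i|_F)$. Then $f_i^*|_X=f_i$, so the $f_i^*$ are linearly independent modulo $T_+^2+N$. By Proposition \ref{prop:structure} they form a regular sequence on $T$. In each degree, their first Koszul homology is the ultraproduct of the corresponding spaces for $\ff|_F$ on $R(F)$. Hence, for each $d$, almost every $F$ is $d$-good.
\end{proof}

Write $\cK_\bullet(\ff)$ for the augmented Koszul complex
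\[
 0\to\cK_r\to\dotsb\to\cK_1\to\cK_0=R_K\to\cK_{-1}=R_K/(\ff)\to0 .
\]

\begin{lemma}\label{lem:split}
Let $K$ be any field, let $F$ be $d$-good for $\ff$, and let $V$ be a group of permutations of $X$ that fixes each $f_i$ and each point of $F$. Then $\cK_\bullet(\ff)^V$ is exact in degree $d$.
\end{lemma}

\begin{proof}
Put $B=K[t_1,\dotsc,t_r]$, and let $L$ be a graded complement to the ideal $(\ff|_F)$ in $R_K(F)$. Since $F$ is $d$-good, the map $B\otimes L\to R_K(F)$ given by $t_i\mapsto f_i|_F$ is bijective in degrees at most $d$. Now consider
\[
 B\otimes L\otimes R_K(X\setminus F)\to R_K(X),\qquad t_i\mapsto f_i .
\]
Filter both sides by degree in the variables outside $F$. The associated graded map is the previous one tensored with the identity, so this map too is bijective in degrees at most $d$. It is $B$-linear and $V$-equivariant. Thus, in degree $d$, the complex $\cK_\bullet(\ff)^V$ is the exact augmented Koszul complex of $B$ tensored with $L\otimes R_K(X\setminus F)^V$.
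\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For an oligomorphic group $G$, each of \eqref{Q1}, \eqref{Q2}, \eqref{Q3} and \eqref{Q4} holds if and only if $G$ is acyclic. In that case $A(X)^\circ$ is also a polynomial ring, and $A(X)$ is free over it, for every alphabet $X$.
\end{theorem}

The main step is to show that generators of $R^\circ$ remain indecomposable in $R$. For this we must be able to take invariants in a Koszul complex.

\subsection{Passing to invariants}

\begin{proposition}\label{prop:descent}
Let $G$ be acyclic and $X$ an alphabet. Let $\ff$ be a locally regular list in $R_K^\circ$, and let $H$ be an open subgroup fixing each $f_i$. Then $\cK_\bullet(\ff)^H$ is exact. In particular, $\ff$ is a regular sequence on $R_K^H$, and
\begin{equation}\label{eq:descent}
 R_K^H\big/\ff R_K^H\ \cong\ \bigl(R_K/(\ff)\bigr)^H .
\end{equation}
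\end{proposition}

\begin{proof}
We work in a fixed degree $d$. The list $\ff$ has finitely many $G$-translates. Choose a nonempty finite set $F^\sharp\subseteq X$ containing a $d$-good set for each of them. Let $U_0$ be its pointwise stabilizer, and put $Z=G/U_0$, which is an alphabet. The stabilizer of a point $gU_0$ fixes $gF^\sharp$ pointwise, and $gF^\sharp$ contains a $d$-good set for $\ff$. By Lemma \ref{lem:split}, $\cK_\bullet(\ff)^V$ is exact whenever $V\subseteq H$ fixes a point of $Z$.

For $k\ge0$ and $-1\le j\le r$, let $E^k_j$ be the space of $H$-equivariant alternating maps $Z^k\to\cK_j$. These spaces form a double complex under $\delta$ and the Koszul differential. Give $E^k_j$ total degree $k-j$.

For $k\ge1$ the complex $E^k_\bullet$ is a product over the $H$-orbits of $k$-subsets of $Z$. Each factor is the part of $\cK_\bullet(\ff)^V$ on which a finite group acts by a sign character, where $V$ is the pointwise stabilizer of the subset in $H$. So $E^k_\bullet$ is exact.

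For $j\ge0$ the space $\cK_j$ is a finite sum of spaces of all functions on an $H$-orbit of monomials. So $E^\bullet_j$ is a product of complexes $K\otimes C^\bullet(Z)^U$, with $U$ the stabilizer in $H$ of a monomial. It is exact because $G$ is acyclic.

Since $j$ takes finitely many values, the total complex has the same cohomology as $E^0_\bullet=\cK_\bullet(\ff)^H$, and also the same cohomology as $E^\bullet_{-1}$. The first of these lies in total degrees at most $1$. The second lies in total degrees at least $1$, and it has no cohomology in total degree $1$ because $\delta$ is injective on $E^0_{-1}$. Hence both are exact.
\end{proof}

\begin{proposition}\label{prop:generators}
Let $G$ be acyclic and $X$ an alphabet. Every minimal homogeneous generating set of $R^\circ$ is strong.
\end{proposition}

\begin{proof}
We use induction on the degree $d$. Let $\ff$ be the list of generators of degree less than $d$. It is finite by Lemma \ref{lem:finite}, strong by induction, and locally regular by Lemma \ref{lem:strong}. Suppose that a nontrivial $K$-linear combination $g$ of the generators of degree $d$ lies in $(R_K)_+^2+N$. Let $H$ be an open subgroup of finite index that fixes $g$ and each $f_i$, and put $Q=R_K/(\ff)$. We record two consequences of \eqref{eq:descent}.

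First, the image $\tilde g$ of $g$ in $Q$ is nonzero. Otherwise $g$ would lie in $\ff R_K^H$, and so in $(R_K^\circ)_+^2$, contrary to minimality.

Second, $Q$ has no nonzero finite-dimensional $H$-stable subspace in any degree $j$ with $0<j<d$. By Lemma \ref{lem:finite}, such a subspace is fixed by an open subgroup of finite index. By \eqref{eq:descent} for that subgroup, it lifts to the degree $j$ part of $R_K^\circ$, which lies in $(\ff)$.

Since $\ff$ is strong, Proposition \ref{prop:structure} gives $R_K=D[\ff,\zz]$ for a set $\zz$ of further homogeneous generators. Thus $Q=D[\zz]$. By the assumption on $g$, only members of $\zz$ of degree less than $d$ occur in $\tilde g$. Consider the ideal
\[
 I=\{\partial\tilde g:\ \partial\text{ is a $D$-linear derivation of }Q\}.
\]
It is $H$-stable, because $H$ preserves $D$ and fixes $\tilde g$. It is generated by the finitely many nonzero partial derivatives $\partial\tilde g/\partial z$, and these are homogeneous of degrees strictly between $0$ and $d$. If $I\ne0$, its lowest nonzero component is spanned by some of them, which contradicts the second consequence.

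So $I=0$, and hence $\tilde g\in D$. A nonzero finite sum of monomials of positive degree cannot be $H$-invariant, since $X$ has no finite orbits. This contradicts the first consequence.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Acyclicity implies \eqref{Q1}, \eqref{Q2} and the assertions about $A(X)$.} By Propositions \ref{prop:generators} and \ref{prop:structure}, a minimal generating set of $R^\circ$ is part of a set $\yy$ with $R=D[\yy]$.

\smallskip
\emph{Acyclicity implies \eqref{Q3}.} The power sums $p_1,\dotsc,p_r$ form a regular sequence in $r$ variables, so they are locally regular in $\Lambda(X)$. By Proposition \ref{prop:descent}, $\Lambda(X)^U$ is free over $\bQ[p_1,\dotsc,p_r]$ for every $r$. Only finitely many $p_i$ matter in each degree, so it is free over $\Sym$.

\smallskip
\emph{\eqref{Q3} implies \eqref{Q4}.} Put $M=\Lambda(X)^U$ and $M_n=\Lambda_n(X)^U$. The kernel of $M_l\to M_{l-1}$ is
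\begin{equation}\label{eq:layer}
 J_l\ \cong\ \bigoplus_F\Bigl(\prod_{a\in F}x_a\Bigr)\,\Lambda(F)^{W_F},
\end{equation}
where $F$ runs over representatives of the $U$-orbits of $l$-subsets, and $W_F$ is the group of permutations of $F$ induced by its stabilizer in $U$. By \eqref{S4}, $J_l$ is free over $\Sym_l$.

Let $S=\bQ[e_1,\dotsc,e_{n+1}]$. The kernel of $M\to M_n$ has a filtration, finite in each degree, with quotients $J_l$ for $l>n$. It is therefore free over $S$, and so is $M$. Hence the second Koszul homology $H_2(e_1,\dotsc,e_{n+1};M_n)$ vanishes. Since $e_{n+1}$ acts on $M_n$ as zero, this space contains $H_1(e_1,\dotsc,e_n;M_n)$ as a direct summand. Thus $M_n$ is free over $\Sym_n$.

\smallskip
\emph{\eqref{Q4} implies acyclicity.} Let $c\in C^k(X)^U$ satisfy $\delta c=0$, where $k\ge1$. Take any $n>k$. For $I=\{i_1<\dotsb<i_k\}\subseteq[k+1]$, define an element of $M_n$ by
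\[
 f_I=\sum_{a\in X^k}c(a)\,x_{a_1}^{i_1}\dotsb x_{a_k}^{i_k}.
\]
The equation $\delta c=0$ gives
\begin{equation}\label{eq:relation}
 \sum_{j=1}^{k+1}(-1)^{j-1}\,p_j\,f_{[k+1]\setminus j}=0 .
\end{equation}
As $p_1,\dotsc,p_{k+1}$ is regular on $M_n$, we get $f_{[k]}=\sum_{j=1}^kp_jg_j$ with $g_j\in M_n$.

For distinct $a_1,\dotsc,a_k$, compare the coefficients of $x_{a_1}x_{a_2}^2\dotsb x_{a_k}^k$. This gives $c(a)=\sum_{j\le i}g_{ij}(a)$, where $g_{ij}(a)$ is the coefficient in $g_j$ of the monomial obtained by lowering the exponent of $x_{a_i}$ by $j$. If $i>j$, then $x_{a_i}$ and $x_{a_{i-j}}$ have the same exponent in that monomial, so $\Alt g_{ij}=0$. If $i=j$, then $g_{ij}$ is a $U$-invariant function that does not depend on $a_j$. Alternating functions are determined by their values on tuples of distinct points. So \eqref{eq:alt} shows that $k!\,c=\Alt c$ lies in $\delta\,C^{k-1}(X)^U$.

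\smallskip
\emph{Each of \eqref{Q1} and \eqref{Q2} implies acyclicity.} Let $c$ be as above, and suppose first that $U$ has infinite index. Let $Z$ be the disjoint union of $G/U$ and $k+1$ copies of $X$. Write $x^{(j)}_a$ for the variables of the $j$th copy and $\ell_j$ for their sum. Define elements of $\Lambda(Z)^G$ by
\[
 f_I=\sum_{\gamma U\in G/U}\ \sum_{a\in X^k}(\gamma c)(a)\;x_{\gamma U}\,x^{(i_1)}_{a_1}\dotsb x^{(i_k)}_{a_k}.
\]
Then \eqref{eq:relation} holds with $\ell_j$ in place of $p_j$.

The $\ell_j$ form a regular sequence on $\Lambda(Z)^\circ$. Under \eqref{Q1} this is because they are independent linear elements of a polynomial ring. Under \eqref{Q2} it is because they are regular on $\Lambda(Z)$, by Proposition \ref{prop:structure}. Hence $f_{[k]}=\sum_{j\le k}\ell_jg_j$ with $g_j\in\Lambda(Z)^\circ$. Averaging over a finite quotient of $G$, we may take the $g_j$ to be invariant. The coefficient of $x_Ux^{(1)}_{a_1}\dotsb x^{(k)}_{a_k}$ now expresses $c$ as a sum of $U$-invariant functions, each independent of one argument. By \eqref{eq:alt}, $c$ has a $U$-invariant primitive.

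If $U$ has finite index, omit $G/U$ from $Z$ and put $f_I=\sum_ac(a)\,x^{(i_1)}_{a_1}\dotsb x^{(i_k)}_{a_k}$. These series lie in $\Lambda(Z)^\circ$, and the same argument applies with the average taken over $U$.
\end{proof}

\section{Corollaries and applications}\label{sec:cor}

\subsection{A stable basis}
Fix an alphabet $X$ and an open subgroup $U$, and let $M_n=\Lambda_n(X)^U$. Write $H_q$ for Hilbert series, and put $P_n(q)=H_q(M_n)/H_q(\Sym_n)$. From \eqref{eq:layer},
\begin{equation}\label{eq:rec}
 P_n(q)=(1-q^n)\,P_{n-1}(q)+q^n\sum_F\frac{H_q\bigl(\Lambda(F)^{W_F}\bigr)}{H_q(\Sym_n)},
\end{equation}
the sum being over the $U$-orbits of $n$-subsets. For $\Qsym_n$ the sum is $[n]_q!$, and \eqref{eq:rec} is the recurrence of Bergeron and Reutenauer used in \cite{GW,LM}.

\begin{corollary}\label{cor:stable}
Let $G$ be acyclic. There is a set $\cB$ of $U$-orbit sums of monomials such that, for every $n$, the members of $\cB$ of length at most $n$ form a basis of $M_n$ over $\Sym_n$. Their degrees are enumerated by $P_n(q)$, and their number is the number of $U$-orbits on $n$-tuples of distinct points of $X$.
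\end{corollary}

\begin{proof}
Let $Q_n=M_n/(e_1,\dotsc,e_n)$ be the coinvariant space. By Theorem \ref{thm:main}, homogeneous lifts of a basis of $Q_n$ form a basis of $M_n$ over $\Sym_n$. The map $Q_n\to Q_{n-1}$ is onto, and its kernel is spanned by orbit sums of length $n$. So a basis of orbit sums for $Q_{n-1}$ extends to one for $Q_n$ by adjoining orbit sums of length $n$.

Since $e_n$ kills $M_{n-1}$, the rank of $M_n$ equals that of $J_n$. This rank is $\sum_Fn!/|W_F|$, which counts the orbits on $n$-tuples of distinct points.
\end{proof}

Unlike the basis of \cite{LM}, this one is not given by a combinatorial rule.

\subsection{Reflections and subgroups}
Let $G$ be acyclic and $X$ an alphabet. The group acts on each graded component of $R^\circ$ through a finite quotient. So we may choose a $G$-stable graded complement $E$ to $(R^\circ_+)^2$ in $R^\circ_+$. By Theorem \ref{thm:main}, $R^\circ$ is the symmetric algebra $\bQ[E]$, and hence
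\[
 R^G=\bQ[E]^G .
\]
This describes $R^G$ by linear actions of finite groups, as \cite{FT} did in the case of polynomial growth. With $R=A$, the next result solves \eqref{C3} for acyclic groups.

\begin{corollary}\label{cor:reflections}
The ring $R^G$ is a polynomial ring if and only if, for every $d$, the finite group induced by $G$ on $E_{\le d}$ is generated by reflections. In particular, it is a polynomial ring when $G$ is connected.
\end{corollary}

\begin{proof}
The ring $R^G$ is the increasing union of the rings $\bQ[E_{\le d}]^G$. Each of these is a graded retract of $R^G$, so its minimal generators extend to minimal generators of the next ring and of $R^G$. Hence $R^G$ is a polynomial ring if and only if all of them are. Now use the equivalence of \eqref{S1} and \eqref{S3}.
\end{proof}

The pair $\Sym\subset\Qsym$ is one case of the following.

\begin{corollary}\label{cor:relative}
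Let $H\subseteq G$ be acyclic oligomorphic groups on $\Omega$, with $G$ connected, and let $X$ be an alphabet for both. Then $R^H$ is a free $R^G$-module. If $H$ is connected, then $R^H$ is a polynomial algebra over $R^G$.
\end{corollary}

\begin{proof}
Let $R'$ be the ring of series with finite $H$-orbit, which is a polynomial ring. Minimal generators of $R^G$ are strong, and therefore independent modulo $(R'_+)^2$. So $R'$ is a polynomial algebra over $R^G$. Averaging shows that $R^H$ is a graded direct summand of $R'$ as an $R^G$-module, so it is free. If $H$ is connected, then $R^H=R'$.
\end{proof}

\subsection{Closing Cameron's conjecture}
Here $G$ need be neither oligomorphic nor acyclic. We use Neumann's lemma \cite{Neu}: if $G$ has no finite orbit, then for any finite sets $F,F'\subseteq\Omega$ some $\gamma\in G$ has $\gamma F\cap F'=\emptyset$.

\begin{theorem}\label{thm:cameron}
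Let $G$ be any group of permutations of $\Omega$ with no finite orbit, and let $K$ be a field of characteristic zero.
\begin{enumerate}[label={\rm(\alph*)}]
\item The orbit algebra $A_K(\Omega)^G$ is an integrally closed domain.
\item Each of its nonzero elements of degree one is prime. In particular, \eqref{C2} holds.
\item It is a unique factorization domain if every homomorphism $G\to K^\times$ with open kernel is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A=A_K(\Omega)$. By Neumann's lemma no nonzero invariant lies in $N$. So $A^G$ embeds in $\overline A$, which is a polynomial ring by Proposition \ref{prop:structure}. Deleting finitely many points of $\Omega$ does not change $\overline A$.

We first note how to glue. Let $\chi\colon G\to K^\times$ be a homomorphism and $F$ a finite set, and put $\Omega_\gamma=\Omega\setminus(F\cup\gamma F)$. Suppose that $h\in A$ satisfies
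\begin{equation}\label{eq:glue}
 (\gamma h)|_{\Omega_\gamma}=\chi(\gamma)\,h|_{\Omega_\gamma}\qquad\text{for all }\gamma\in G.
\end{equation}
Given a monomial, choose $\gamma$ with $\gamma F$ disjoint from its support, and take its coefficient in $\chi(\gamma)^{-1}\gamma h$. By \eqref{eq:glue} the result does not depend on $\gamma$. This defines $h^*\in A$ with $\overline{h^*}=\bar h$ and $\gamma h^*=\chi(\gamma)h^*$ for all $\gamma$.

Next we claim that if $f,g\in A^G$ are nonzero and $\bar g$ divides $\bar f$, then $g$ divides $f$ in $A^G$. Choose $h$ and $F$ such that $f=gh$ on $\Omega\setminus F$. Then $g\cdot(\gamma h-h)=0$ on $\Omega_\gamma$. In $A_K(\Omega_\gamma)=D[\yy]$, an element outside $N$ is not a zero divisor, as one sees by looking at a monomial of $D$ of least degree in the other factor. So \eqref{eq:glue} holds with $\chi=1$. The invariant $f-gh^*$ lies in $N$ and is therefore zero. This proves the claim.

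Parts (a) and (b) follow, because $\overline A$ is integrally closed and its nonzero linear elements are prime.

For (c), it suffices by induction on degree to find a prime factor of each nonconstant $f\in A^G$. The group permutes the prime factors of $\bar f$ up to scalars. Let $\bar u$ be the product of one orbit of them, and write $\bar f=\bar u^m\bar v$ with $\bar u$ and $\bar v$ coprime. Then $\gamma\bar u=\chi(\gamma)\bar u$ for a homomorphism $\chi$. Choose lifts $u,v$ with $\deg u=\deg\bar u$, and choose $F$ such that $f=u^mv$ on $\Omega\setminus F$.

Fix $\gamma$, and put $u'=\chi(\gamma)^{-1}\gamma u$ and $v'=\chi(\gamma)^m\gamma v$. In $A_K(\Omega_\gamma)=D[\yy]$ we have $(u')^mv'=u^mv$, and we may write
\[
 u'-u=\sum_{\mu\ne1}\mu\,\alpha_\mu,\qquad v'-v=\sum_{\mu\ne1}\mu\,\beta_\mu,\qquad \alpha_\mu,\beta_\mu\in K[\yy]\cong\overline A .
\]
Suppose some pair $(\alpha_\mu,\beta_\mu)$ is nonzero, and take such a $\mu$ of least degree. The coefficient of $\mu$ in $(u')^mv'-u^mv$ gives $m\bar v\alpha_\mu+\bar u\beta_\mu=0$. So $\bar u$ divides $\alpha_\mu$, which has smaller degree. Then $\alpha_\mu=\beta_\mu=0$, a contradiction.

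Hence $u$ satisfies \eqref{eq:glue}. The stabilizer of a monomial occurring in $u^*$ lies in the kernel of $\chi$, so $\chi$ is trivial and $u^*\in A^G$. By the claim, $u^*$ divides an invariant $g$ exactly when one prime factor of $\bar u$, and hence each of them, divides $\bar g$. So $u^*$ is prime and divides $f$.
\end{proof}

For oligomorphic $G$ and $K=\bQ$, the hypothesis of (c) says only that $G$ has no open subgroup of index two.

\subsection{Two-graphs and cyclic orders}
A \emph{two-graph} on a set is the family of triples that contain an odd number of edges of some graph on that set. Two graphs give the same two-graph exactly when they differ by \emph{switching}, that is, by complementing the edges between a subset and its complement. The \emph{generic} two-graph is the countable homogeneous one containing all finite two-graphs. Its orbit algebra has a basis indexed by isomorphism classes of finite two-graphs.

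\begin{corollary}\label{cor:twographs}
The orbit algebra of the generic two-graph is a polynomial ring. Its generators of degree $d$ are equinumerous with the connected graphs on $d$ unlabeled vertices in which every degree is even.
\end{corollary}

\begin{proof}
Let $G$ be the automorphism group. An orbit $X$ of $k$-tuples of distinct points corresponds to a two-graph on $[k]$. For finite $F\subseteq\Omega$, the two-graphs on $F\sqcup[k]$ extending the given ones form a nonempty affine space over $\mathbb F_2$. For $F\subseteq F'$, restriction between these spaces is affine. It is also onto: represent the two-graphs on $F\sqcup[k]$ and on $F'$ by graphs that agree on $F$, and take their union.

If a function on $X$ is fixed by the pointwise stabilizer of $F$, its value at a tuple disjoint from $F$ depends only on the corresponding point of this affine space. The uniform average of these values does not depend on $F$, and defines a mean. So $G$ is acyclic by Proposition \ref{prop:mean}.

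Now let $H$ be an open normal subgroup of finite index, and choose $X$ so that its point stabilizers lie in $H$. Some two disjoint tuples $b,b'\in X$ lie in the same $H$-orbit. Given disjoint $a,a'\in X$, there is $a''\in X$ such that $(a,a'')$ and $(a',a'')$ both lie in the $G$-orbit of $(b,b')$. To see this, fix a representing graph on each of the three tuples. By switching, the two-graph prescribed on each pair of tuples has a representative extending the two fixed graphs, and we take the union of the three representatives.

Since $H$ is normal, $a$, $a''$ and $a'$ lie in one $H$-orbit. Any two tuples are disjoint from a third, so $H$ is transitive on $X$, and $H=G$. Thus $G$ is connected, and Corollary \ref{cor:reflections} applies. The count of generators follows from the theorem of Mallows and Sloane \cite{MS} that two-graphs and graphs with all degrees even are equinumerous on any number of unlabeled vertices.
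\end{proof}

Next let $G$ be the group of bijections of $\bQ$ that preserve its cyclic order. Then $\Lambda(\bQ)^G$ is the ring of cyclic quasisymmetric functions of \cite{AGRR}.

\begin{corollary}\label{cor:cyclic}
For $n\ge4$, the cyclic quasisymmetric polynomials in $n$ variables do not form a free module over $\Sym_n$.
\end{corollary}

\begin{proof}
The orientation of a triple is a nonzero cocycle in $C^3(\bQ)^G$. Any two points can be exchanged by $G$, so $C^2(\bQ)^G=0$ and this cocycle has no invariant primitive. The proof of Theorem \ref{thm:main} shows that freeness for a single $n>3$ would produce one.
\end{proof}

Figure \ref{fig:series} lists some values computed from \eqref{eq:rec}. The negative term occurs in degree $1+2+3+4$, the degree of the relation \eqref{eq:relation} for the orientation cocycle.

\begin{figure}[hbt]
\centering{\small
\begin{tabular}{l l l}
structure & $P_3(q)$ & $P_4(q)$\\ \hline
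linear order & $1+q^3+2q^4+2q^5$ & $1+q^3+2q^4+5q^5+5q^6+5q^7+3q^8+q^9+q^{10}$\\
two-graph & $1+q^3$ & $1+q^3+2q^4+q^5+2q^6+q^8$\\
cyclic order & $1+q^6$ & $1+2q^6+q^7+2q^8+q^9-q^{10}$
\end{tabular}}
\caption{The polynomials $P_n(q)$ for $X=\Omega$ and $U=G$.}
\label{fig:series}
\end{figure}

\subsection{Integrality}
A topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. Pestov \cite{Pes} showed that $\Aut(\bQ,<)$ has this property. Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT} showed that the automorphism group of an ordered homogeneous structure has it exactly when the finite substructures form a Ramsey class. The integral freeness proved in \cite{LM} holds for all such oligomorphic groups.

\begin{corollary}\label{cor:integral}
Let $G$ be oligomorphic and extremely amenable, and let $X$ be an alphabet. The $\bZ$-span $M_n(\bZ)$ of the orbit sums in $\Lambda_n(X)^G$ is a free module over $\bZ[e_1,\dotsc,e_n]$. Bases can be chosen so that each contains the one before.
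\end{corollary}

\begin{proof}
Let $K$ be a field of any characteristic, and let $V$ be the pointwise stabilizer of an $r$-subset $F\subseteq X$. The sequence $e_1,\dotsc,e_r$ is regular on $\Lambda_K(F)$. By Lemma \ref{lem:split}, $\Lambda_K(X)^V$ is free over $K[e_1,\dotsc,e_r]$.

The subsets of $G/V$ with open stabilizer form a Boolean algebra, and $G$ fixes one of its ultrafilters. For $h\in\Lambda_K(X)^V$, the coefficient of a given monomial in $\gamma h$ is a function of $\gamma V$ with open stabilizer and finitely many values. Let $\rho(h)$ be the series whose coefficients are the values selected by the ultrafilter. Then $\rho$ is a $\Lambda_K(X)^G$-linear retraction of $\Lambda_K(X)^V$ onto $\Lambda_K(X)^G$. Hence $\Lambda_K(X)^G$ is free over $K[e_1,\dotsc,e_r]$ for every $r$.

The group also fixes a point of the compact space of linear orders on $X$, so all the groups $W_F$ in \eqref{eq:layer} are trivial. The proof that \eqref{Q3} implies \eqref{Q4} therefore works over $K$. It follows that each graded component of $Q_n(\bZ)=M_n(\bZ)/(e_1,\dotsc,e_n)$ has the same dimension after tensoring with any field, namely the corresponding coefficient of $P_n(q)$. So $Q_n(\bZ)$ is a free abelian group.

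Homogeneous lifts of a basis of $Q_n(\bZ)$ generate $M_n(\bZ)$, and they are independent because they are so over $\bQ$. Finally, the surjection $Q_n(\bZ)\to Q_{n-1}(\bZ)$ splits, so a basis for $n-1$ extends to one for $n$.
\end{proof}

\end{document}
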